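\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{\left\vert #1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right\vert}

\begin{document}

\title{Optimal entanglement generated by an asymmetric beam splitter at finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two oppositely squeezed fields leave an asymmetric beam splitter less entangled than they leave a 50/50 one. We show that other inputs can remove this loss. We construct non-Gaussian product inputs with $N$ photons per mode whose output entanglement per pulse tends, for long pulse trains, to the absolute maximum $g(N)=(N+1)\ln(N+1)-N\ln N$ at every reflectivity $1/(eN)\le R\le 1/2$. Gaussian inputs give at most $g(2N\sqrt{R(1-R)})$. A new upper bound, valid for all inputs, shows that the threshold $1/(eN)$ is asymptotically sharp. For a single pulse we determine the optimum to within 2.32 nats for all $R$ and $N$, and with vanishing error for $N^{-2}\ll R\ll N^{-1}$, where it is asymptotically twice the Gaussian optimum. We also obtain a complete and orthonormal representation of two-mode Fock space in which every member is generated by the beam splitter and is optimally entangled up to an absolute constant.
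\end{abstract}

\section{Introduction}

The entangled state of Einstein, Podolsky and Rosen (EPR) \cite{epr} is the basic resource of quantum communication with continuous variables. Its Fock space form $\ket{\eta}$, the common eigenvector of $X_1-X_2$ and $P_1+P_2$, was given in Ref.~\cite{fk}. Here $X_i=(a_i+a_i^\dagger)/\sqrt2$ and $P_i=(a_i-a_i^\dagger)/(\sqrt2 i)$. In optics one approaches it by mixing squeezed light on a 50/50 beam splitter. A general lossless beam splitter is described by $B=\exp[\theta(a_2^\dagger a_1-a_1^\dagger a_2)]$, with output modes
\begin{equation}
a_3=B^\dagger a_1B=ca_1-sa_2,\qquad a_4=B^\dagger a_2B=sa_1+ca_2,
\label{bs}
\end{equation}
where $c=\cos\theta$ and $s=\sin\theta$. By relabelling the outputs and adjusting local phases we may take $0<\theta\le\pi/4$, so that the reflectivity is $R=s^2\le1/2$.

Fan and Yang \cite{fy} found the state $\ket{\eta,\theta}$ that $B$ generates from two infinitely squeezed fields. They proved that these states are orthogonal and are complete with weight $\sin2\theta$. Coherent-entangled and tripartite versions followed \cite{ma}. The finite-energy form of the state in Ref.~\cite{fy} is
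\begin{equation}
\operatorname{sech}\lambda\,\exp\Big\{\tanh\lambda\Big[a_1^\dagger a_2^\dagger\sin2\theta+\tfrac12(a_1^{\dagger2}-a_2^{\dagger2})\cos2\theta\Big]\Big\}\ket{00},
\label{fy}
\end{equation}
with $N=\sinh^2\lambda$ photons in each input. We measure the entanglement $S$ of a pure state by the von Neumann entropy of either output, in nats, and write
\begin{equation}
g(N)=(N+1)\ln(N+1)-N\ln N,\quad h(x)=g\Big(\frac{x-1}2\Big),\quad \nu=2N+1 .
\end{equation}
The entanglement of \eqref{fy} is known \cite{kim} to be
\begin{equation}
h\Big(\sqrt{1+(\nu^2-1)\sin^22\theta}\Big)=g(N)+\ln\sin2\theta+o(1)\qquad(N\to\infty).
\label{sq}
\end{equation}
The weight $\sin2\theta$ thus returns as a loss of entanglement, which is arbitrarily large for a strongly asymmetric device.

Several results suggest that this loss cannot be avoided. For Gaussian inputs, the passive device that maximizes the negativity is built from a 50/50 beam splitter \cite{wep}. When one input is the vacuum, the 50/50 beam splitter maximizes $S$ whatever the other input is \cite{lg}. Goldberg and Heshami \cite{gh} showed that, at fixed energy and to order $\theta^2$, the inputs of \eqref{fy} maximize the linear entropy among all product states. Hertz, Cerf and De~Bi\`evre \cite{hcd} gave the general bound $S\le g(N)$, which \eqref{fy} attains at $\theta=\pi/4$, but this bound does not depend on $\theta$.

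On the other hand, non-Gaussian states help to transmit quantum information through a very asymmetric beam splitter \cite{lami}. Ideal grid states, which have infinite energy, can leave it with maximally entangled subsystems \cite{wj}. The recent proofs of the entropy photon-number inequality \cite{epni} and of Gaussian optimality for the entanglement of formation \cite{ad} concern minimization problems, and give no upper bound on $S$.

We therefore ask: what is the largest entanglement that a given asymmetric beam splitter can generate from independent inputs of given energy, and which states produce it? To our knowledge this has not been determined beyond the expansion of Ref.~\cite{gh}. In Sec.~2 we define the new states and state the results. In Sec.~3 we relate them to thermal light and derive the inequality that controls their entanglement. Sec.~4 gives the upper bounds, and Sec.~5 compares the two sides. In Sec.~6 we construct the complete and orthonormal representation.

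\section{The new entangled state $\ket{z,w;\theta}$}

Let each input beam consist of $m$ modes, for instance $m$ successive pulses. The $j$th pulse of beam 1 meets the $j$th pulse of beam 2, and we keep the symbol $B$ for $B^{\otimes m}$. The two beams are in a pure product state, but the pulses within one beam may be correlated. The setting of Ref.~\cite{fy} is $m=1$.

For $N>0$, let $S_m(\theta,N)$ be the supremum of $S$ over all such inputs with total mean photon number at most $2mN$. Joining two trains shows that $S_{m+m'}\ge S_m+S_{m'}$, so the optimum per pulse is
\begin{equation}
C(\theta,N)=\lim_{m\to\infty}S_m/m=\sup_m S_m/m .
\end{equation}

The states we propose are
\begin{equation}
\ket{z,w;\theta}=B\Big(\sum_{n}\sqrt{p_n}\,z_n\ket n_1\Big)\otimes\Big(\sum_{k}\sqrt{p_k}\,w_k\ket k_2\Big),\qquad
p_n=\prod_{j=1}^m\frac{N^{n_j}}{(N+1)^{n_j+1}},
\label{state}
\end{equation}
where $n=(n_1,\dots,n_m)$ and $k$ label Fock states and $|z_n|=|w_k|=1$. For any phases, each input is normalized and has exactly $N$ photons per mode on average. Define
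\begin{align}
L&=\min\{g(N),\,2h(\mu)\},\qquad \mu=\sqrt{c^2+s^2\nu^2},\\
U(\nu_1,\nu_2)&=\min\big\{h(c^2\nu_1+s^2\nu_2),\ h(s^2\nu_1+c^2\nu_2),\ 2h(c+s\sqrt{\nu_1\nu_2})\big\}.
\label{U}
\end{align}
We shall prove the following four statements.

\medskip\noindent\textbf{(I)} For all $m$, $N$ and $\theta$,
\begin{equation}
L-\frac{1+\ln4}{\sqrt m}\ \le\ \frac{S_m}{m}\ \le\ U(\nu,\nu)=\min\{g(N),\,2h(c+s\nu)\},
\label{main}
\end{equation}
and the lower bound is achieved by states \eqref{state}. Consequently
\begin{equation}
C(\theta,N)=g(N)\qquad\text{whenever}\qquad s^2\ge\frac1{eN},
\label{plateau}
\end{equation}
and for all parameters
\begin{equation}
0\le C(\theta,N)-\min\{g(N),\,2\ln(esN)\}\le\frac{\sqrt2}{sN}.
\label{law}
\end{equation}

\noindent\textbf{(II)} Gaussian inputs give $S\le m\,g(N\sin2\theta)$ for every $m$. If $\theta<\pi/4$, then $S_m<m\,g(N)$ for every finite $m$. Thus \eqref{plateau} requires both non-Gaussian light and the limit of long trains.

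\medskip\noindent\textbf{(III)} For a single pulse, $U(\nu,\nu)-2.32\le S_1\le U(\nu,\nu)$ for all $N$ and $\theta$. Moreover
\begin{equation}
S_1=2\ln(esN)+o(1)\qquad\text{as}\quad sN\to\infty,\ \ s^2N\to0 .
\label{weak}
\end{equation}
In the same limit the best Gaussian inputs give $\ln(2esN)+o(1)$.

\medskip\noindent\textbf{(IV)} For every $\theta$, two-mode Fock space has an orthonormal basis of finite-energy states $B\ket\psi\ket\phi$ with the following property. The entanglement of each member is within an absolute constant of the largest value obtainable from product inputs with the same two mean photon numbers.

\medskip
We use a few standard facts. Since $h(x)=1+\int_{(x-1)/2}^{(x+1)/2}\ln y\,dy$, concavity of the logarithm gives
\begin{equation}
\ln\Big(\frac e2\sqrt{x^2-1}\Big)\le h(x)\le\ln\Big(\frac e2x\Big).
\label{hb}
\end{equation}
The function $h$ is increasing and concave, with $h(1)=0$. It is also concave in $\ln x$, because $xh'(x)=\sum_{j\ge0}x^{-2j}/(2j+1)$ decreases.

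We normalize covariance matrices $V$ so that the vacuum has $V=I$. The diagonal entries are then twice the variances. A $k$-mode Gaussian state is unitarily equivalent to a product of thermal modes of entropies $h(x_j)$, where the symplectic eigenvalues $x_j\ge1$ obey $\prod_jx_j=\sqrt{\det V}$. Its purity is $1/\sqrt{\det V}$. Gaussian states maximize the entropy at fixed $V$ \cite{hsh}, so every $k$-mode state satisfies
\begin{equation}
S(\rho)\le\sum_{j=1}^kh(x_j)\le k\,h\big((\det V)^{1/2k}\big).
\label{det}
\end{equation}
Finally, $k$ modes with $kN$ photons on average have entropy at most $kg(N)$, with equality only for the thermal state \cite{wehrl}.

\section{The physical meaning of $\ket{z,w;\theta}$ and its relation to thermal light}

Let the phases in \eqref{state} be independent and uniform on the unit circle, and let $\E$ denote the average over them. On average each input is then thermal. Purify the two thermal beams with auxiliary beams $\tilde1$ and $\tilde2$, and form
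\begin{equation}
\ket\Omega=\sum_{n,k}\sqrt{p_np_k}\,\ket n_{\tilde1}\ket k_{\tilde2}\otimes B\ket n_1\ket k_2 .
\label{Omega}
\end{equation}
This is a Gaussian state, made from two-mode squeezed vacua. Replacing $\ket n_{\tilde1}$ by $z_n$ and $\ket k_{\tilde2}$ by $w_k$ turns it into $\ket{z,w;\theta}$. The auxiliary beams serve only in the calculation.

There are four ways to assign $\tilde1$ and $\tilde2$ to the two outputs. We show that $\ket{z,w;\theta}$ inherits the entanglement of the weakest of these four cuts. This minimum-cut principle is known, in finite dimensions, from the entanglement of assistance \cite{how,cw} and from random tensor networks \cite{rtn}. We need a version that has exactly fixed energy and is accurate even for $m=1$.

Let $\ket\Gamma=\sum_i\ket i\otimes\ket{\Gamma_i}_{JK}$ be a vector of a tripartite system, with orthonormal $\ket i$. Write $\Gamma_J$ and $\Gamma_K$ for its reduced operators, and $\rho_J(z)$ for the reduced operator of $\sum_iz_i\ket{\Gamma_i}$. We claim that
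\begin{equation}
\E\Tr\rho_J(z)^{1+\epsilon}\le\Tr\Gamma_J^{1+\epsilon}+\Tr\Gamma_K^{1+\epsilon},\qquad0<\epsilon\le1 .
\label{kh}
\end{equation}
Up to a constant factor this is the noncommutative Khintchine inequality, and $\epsilon=1$ is a standard fourth-moment calculation \cite{lp}. The constant 1 matters for \eqref{weak}, so we give a proof. It uses integration by parts, as is customary for Gaussian coefficients \cite{tropp}.

Suppose first that all dimensions are finite. Represent $\ket{\Gamma_i}$ by its coefficient matrix $M_i$, padded with zeros to be square, and put $G=\sum_iz_iM_i$. Then
\begin{equation}
\rho_J(z)=GG^\dagger,\qquad\Gamma_J=\sum_iM_iM_i^\dagger,\qquad\Gamma_K^T=\sum_iM_i^\dagger M_i .
\end{equation}
For $\delta>0$ the function $f(x)=(x+\delta)^\epsilon$ is smooth, operator monotone and operator concave on $[0,\infty)$ \cite{bhatia}. For a smooth function $F$ on the unit disc, the divergence theorem gives
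\begin{equation}
\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{-i\varphi}F(e^{i\varphi})=\int_{|z|\le1}\frac{d^2z}{\pi}\,\frac{\partial F}{\partial z}.
\end{equation}
Put $F_i=\Tr[M_i^\dagger f(GG^\dagger)G]$. Let $\E_i$ be the average in which $z_i$ is uniform on the disc while the other variables stay on the circle. Then
\begin{equation}
\E\Tr[GG^\dagger f(GG^\dagger)]=\sum_i\E\,z_i^*F_i=\sum_i\E_i\frac{\partial F_i}{\partial z_i}.
\label{ibp}
\end{equation}

We have $\partial G/\partial z_i=M_i$ and $\partial G^\dagger/\partial z_i=0$. At a given point choose bases in which $G=\operatorname{diag}(\sqrt{\lambda_j})$. Write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. The formula for the derivative of a matrix function \cite{bhatia} yields
\begin{equation}
\frac{\partial F_i}{\partial z_i}=\sum_{j,k}|(M_i)_{jk}|^2\big(f(\lambda_j)+\lambda_kf[\lambda_j,\lambda_k]\big).
\end{equation}
By concavity, $\lambda_kf[\lambda_j,\lambda_k]\le\lambda_kf[0,\lambda_k]\le f(\lambda_k)$. Hence
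\begin{equation}
\frac{\partial F_i}{\partial z_i}\le\Tr[M_iM_i^\dagger f(GG^\dagger)]+\Tr[M_i^\dagger M_if(G^\dagger G)].
\label{dF}
\end{equation}
Now $\E_iGG^\dagger=\Gamma_J-\frac12M_iM_i^\dagger\le\Gamma_J$. Operator concavity and monotonicity therefore give $\E_if(GG^\dagger)\le f(\Gamma_J)$, and likewise $\E_if(G^\dagger G)\le f(\Gamma_K^T)$. We average \eqref{dF}, insert it in \eqref{ibp} and let $\delta\to0$. This proves \eqref{kh}.

In infinite dimensions, truncate the three bases. The truncated random vectors converge in mean square, so a subsequence converges almost surely. Each trace in \eqref{kh} is a power of the Schatten $(2+2\epsilon)$-norm of a coefficient matrix. This norm is dominated by the norm of the vector, so the traces converge, and Fatou's lemma completes the proof.

We apply \eqref{kh} first to the phases $w$, with $(J,K)=(3,4)$. To the two resulting terms we apply it again for the phases $z$, with $(J,K)=(3,4\tilde2)$ and $(4,3\tilde2)$. The reduced state $\rho_3$ of $\ket{z,w;\theta}$ thus obeys
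\begin{equation}
\E\Tr\rho_3^{1+\epsilon}\le\Tr\Omega_3^{1+\epsilon}+\Tr\Omega_4^{1+\epsilon}+\Tr\Omega_{4\tilde2}^{1+\epsilon}+\Tr\Omega_{3\tilde2}^{1+\epsilon}.
\label{four}
\end{equation}

To evaluate the right side, allow the two thermal beams different parameters $\nu_i=2N_i+1$. For each pulse, \eqref{bs} gives
\begin{equation}
V_{4\tilde2}=\begin{pmatrix}(s^2\nu_1+c^2\nu_2)I&c\sqrt{\nu_2^2-1}\,Z\\ c\sqrt{\nu_2^2-1}\,Z&\nu_2I\end{pmatrix},\qquad Z=\operatorname{diag}(1,-1),
\end{equation}
and $V_{3\tilde2}$ follows by $c\to-s$, $s\to c$. For $m=1$ and $\epsilon=1$, the right side of \eqref{four} is therefore
\begin{equation}
W(\nu_1,\nu_2)=\frac1{c^2\nu_1+s^2\nu_2}+\frac1{s^2\nu_1+c^2\nu_2}+\frac1{c^2+s^2\nu_1\nu_2}+\frac1{s^2+c^2\nu_1\nu_2}.
\label{W}
\end{equation}

Now take $\nu_1=\nu_2=\nu$ and any $m$. Each of $\Omega_3$ and $\Omega_4$ has $m$ symplectic eigenvalues $\nu$. The state $\Omega_{4\tilde2}$ has $2m$ symplectic eigenvalues $\mu$, and $\Omega_{3\tilde2}$ has $2m$ equal to $\mu'=\sqrt{s^2+c^2\nu^2}$. Since $\mu'^2\ge(1+\nu^2)/2>\nu$, concavity in $\ln x$ gives
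\begin{equation}
2h(\mu')>2h(\sqrt\nu)\ge h(\nu)=g(N).
\label{mup}
\end{equation}
For a thermal mode $\tau\propto e^{-\beta a^\dagger a}$, the function $\Lambda(\alpha)=\ln\Tr\tau^\alpha$ has $\Lambda(1)=0$ and $\Lambda'(1)=-S(\tau)$. Also $\Lambda''(\alpha)=\beta^2/[4\sinh^2(\alpha\beta/2)]\le1$ for $\alpha\ge1$. Thus $\Tr\tau^{1+\epsilon}\le e^{-\epsilon S(\tau)+\epsilon^2/2}$, and \eqref{four} becomes
\begin{equation}
\E\Tr\rho_3^{1+\epsilon}\le e^{m\epsilon^2}\Big[3e^{-m\epsilon g(N)}+e^{-2m\epsilon h(\mu)}\Big].
\label{mom}
\end{equation}
Every state satisfies $S(\rho)\ge-\epsilon^{-1}\ln\Tr\rho^{1+\epsilon}$. So for each $0<\epsilon\le1$ there are phases for which $\ket{z,w;\theta}$ has
\begin{equation}
S\ge-m\epsilon-\frac1\epsilon\ln\Big[3e^{-m\epsilon g(N)}+e^{-2m\epsilon h(\mu)}\Big].
\label{low}
\end{equation}

\section{The upper bounds on the output entanglement}

Consider any product input $\ket\psi\ket\phi$ whose beams carry $mN_1$ and $mN_2$ photons on average. We show that
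\begin{equation}
S\le m\,U(\nu_1,\nu_2).
\label{up}
\end{equation}
Removing the first moments of the inputs only displaces the outputs, and it does not increase $N_1$ or $N_2$. Since $U$ is increasing, we may assume that the first moments vanish. The outputs then carry $c^2N_1+s^2N_2$ and $s^2N_1+c^2N_2$ photons per mode. This gives the first two entries of \eqref{U}, as in Ref.~\cite{hcd}.

The third entry is the new one. The idea is to add noise to one input. This cannot lower the output entropy, and it forces EPR correlations on the purification of that input, whatever $\ket\psi$ is.

Let $D(\xi)$ shift the $2m$ quadratures of beam 1 by $\xi$. Let $\gamma$ be the centered Gaussian density with variance $t/2$ in each coordinate. Replace $\ket\psi$ by
\begin{equation}
\sigma=\int d^{2m}\xi\,\gamma(\xi)\,D(\xi)\ket\psi\bra\psi D^\dagger(\xi),
\end{equation}
and purify $\sigma$ as $\ket{\sqrt\sigma}=\sum_{n,k}\bra n\sqrt\sigma\ket k\,\ket n_1\ket k_{\tilde1}$. Denote the new reduced states after $B$ by $\rho'$. The state $\rho_4'$ is a mixture of displaced copies of $\rho_4$, and the joint state of $\tilde1$, $3$, $4$ is pure. By concavity of the entropy,
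\begin{equation}
S=S(\rho_4)\le S(\rho'_4)=S(\rho'_{\tilde13}).
\label{conc}
\end{equation}

Let $Y$ be one of the EPR operators $X_1-X_{\tilde1}$ or $P_1+P_{\tilde1}$ of any pulse. Then $e^{iuY}=D\otimes D^*$, where $D=D(u\mathbf e)$ for a unit vector $\mathbf e$, and the star is complex conjugation in the Fock basis. The states $\sigma$ and $D\sigma D^\dagger$ are mixtures of the same pure states, with weights $\gamma(\xi)$ and $\gamma(\xi-u\mathbf e)$. The functional $\Tr\sqrt\rho\sqrt{\rho'}$ is jointly concave in the positive operators $\rho,\rho'$ \cite{lieb}. It is also homogeneous of degree one, and hence superadditive. Therefore
\begin{equation}
\bra{\sqrt\sigma}e^{iuY}\ket{\sqrt\sigma}=\Tr\big[\sqrt\sigma\sqrt{D\sigma D^\dagger}\big]\ge\int d^{2m}\xi\sqrt{\gamma(\xi)\gamma(\xi-u\mathbf e)}=e^{-u^2/4t}.
\end{equation}
The second moment of $Y$ is finite because $\sigma$ has finite energy. Comparing the terms of order $u^2$ gives
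\begin{equation}
2\langle Y^2\rangle\le1/t .
\label{eprv}
\end{equation}

Let $V$ be the $4m\times4m$ covariance matrix of $\rho'_{\tilde13}$. For each pulse keep $X_{\tilde1},P_{\tilde1}$ and replace $X_3,P_3$ by
\begin{equation}
X_3-cX_{\tilde1}=c(X_1-X_{\tilde1})-sX_2,\qquad P_3+cP_{\tilde1}=c(P_1+P_{\tilde1})-sP_2 .
\end{equation}
This linear change has determinant one, so $\det V$ is unchanged. Beam $\tilde1$ is in the state $\sigma^T$, so its $2m$ diagonal entries have mean $\nu_1+t$. Beam 2 is independent of $1\tilde1$, so by \eqref{eprv} the other $2m$ diagonal entries have mean at most $c^2/t+s^2\nu_2$. Hadamard's inequality and the arithmetic-geometric mean inequality give
\begin{equation}
(\det V)^{1/2m}\le(\nu_1+t)\Big(\frac{c^2}t+s^2\nu_2\Big).
\end{equation}
At $t=(c/s)\sqrt{\nu_1/\nu_2}$ the right side equals $(c+s\sqrt{\nu_1\nu_2})^2$. Now \eqref{conc} and \eqref{det} with $k=2m$ yield $S\le2m\,h(c+s\sqrt{\nu_1\nu_2})$, which completes the proof of \eqref{up}.

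If $\nu_1+\nu_2\le2\nu$, then one of the first two arguments in \eqref{U} is at most $\nu$, and $\sqrt{\nu_1\nu_2}\le\nu$. This proves the upper bound in \eqref{main}.

We turn to Gaussian inputs. Their covariance matrices $V_1,V_2$ are positive and symplectic, so $\det V_1=1$ and $\Tr V_1^{-1}=\Tr V_1$. The symplectic matrix $T=V_2^{1/2}V_1^{-1/2}$ has singular values $e^{\pm y_j}$, $j=1,\dots,m$. By the Cauchy-Schwarz inequality,
\begin{equation}
2\sum_j\cosh y_j=\Vert T\Vert_1\le\sqrt{\Tr V_1\Tr V_2}\le2m\nu .
\label{cs}
\end{equation}
Output 3 has covariance $V_3=c^2V_1+s^2V_2$, so
\begin{align}
\det V_3=\det(c^2I+s^2T^TT)&=\prod_j(1+\sin^22\theta\sinh^2y_j)\nonumber\\
&\le\prod_j\big[1+\sin2\theta\,(\cosh y_j-1)\big]^2 .
\label{gd}
\end{align}
By \eqref{cs} and the arithmetic-geometric mean inequality, $(\det V_3)^{1/2m}\le1+2N\sin2\theta$. Then \eqref{det} gives $S\le m\,g(N\sin2\theta)$. For $m=1$, \eqref{cs} and the first line of \eqref{gd} also show that \eqref{fy} is the best Gaussian choice.

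It remains to prove the second part of (II). Unit vectors of bounded mean photon number form a compact set, and the entropy is continuous under an energy bound \cite{wehrl}. So $S_m$ is attained by some $\ket\psi\ket\phi$. Suppose that $S_m=mg(N)$ with $\theta<\pi/4$. Then both outputs are thermal with $N$ photons per mode. The Schmidt decomposition pairs eigenvectors of equal eigenvalue, hence of equal total photon number. So $\ket\psi\ket\phi$ is annihilated by
\begin{equation}
\hat n_3-\hat n_4=\cos2\theta\,(\hat n_1-\hat n_2)-\sin2\theta\,H,\qquad H=\sum_{j=1}^m(a_{1j}^\dagger a_{2j}+a_{2j}^\dagger a_{1j}).
\end{equation}
Each term is defined on this vector, since the total photon number has finite variance.

Thermal outputs also force the first moments of the inputs to vanish, and they give $c^2V_1+s^2V_2=s^2V_1+c^2V_2=\nu I$. As $c\ne s$, we get $V_1=V_2=\nu I$. The vanishing first moments make $H\ket\psi\ket\phi$ orthogonal to $(\hat n_1-\hat n_2)\ket\psi\ket\phi$, so it must be zero. But its squared norm is $2mN(N+1)>0$. This contradiction proves (II).

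\section{The entanglement properties of $\ket{z,w;\theta}$}

Taking $\epsilon=m^{-1/2}$ in \eqref{low} gives $S\ge mL-(1+\ln4)\sqrt m$. This is the lower bound in \eqref{main}, and so $L\le C\le U(\nu,\nu)$. Good phases are typical. By \eqref{mom} and Markov's inequality, random phases miss this bound by more than $u\sqrt m$ with probability at most $e^{-u}$.

Since $\mu^2-1=4s^2N(N+1)$ and $c+s\le\sqrt2$, \eqref{hb} gives
\begin{equation}
\ln\big[e^2s^2N(N+1)\big]\le2h(\mu)\le2h(c+s\nu)\le2\ln(esN)+\frac{\sqrt2}{sN}.
\label{sand}
\end{equation}
This proves \eqref{law}. If $es^2N\ge1$, the left side is at least $\ln[e(N+1)]>g(N)$, which proves \eqref{plateau} and completes (I). In this range the asymmetric beam splitter generates as much entanglement per pulse as any device that conserves photon number.

The constant $1/e$ cannot be lowered. Indeed, for $s^2=\kappa/(eN)$ with fixed $0<\kappa<1$, \eqref{law} gives
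\begin{equation}
C=g(N)+\ln\kappa+O(N^{-1/2}).
\end{equation}
The equality $C=g(N)$ also occurs for weak light. At $\theta=\pi/4$ we have $\mu=\mu'$, so by \eqref{mup} and continuity it holds on an interval of angles below $\pi/4$ for every $N>0$.

We next take $m=1$. By \eqref{four} with $\epsilon=1$, some phases give
\begin{equation}
S\ge-\ln W(\nu,\nu)=-\ln\Big[\frac2\nu+\frac1{c^2+s^2\nu^2}+\frac1{s^2+c^2\nu^2}\Big].
\label{one}
\end{equation}
We compare $W$ with $U$ for general $\nu_1,\nu_2$. By \eqref{hb}, each of the first two terms of \eqref{W} is at most $(e/2)e^{-U}$. The third is at most $2/(c+s\sqrt{\nu_1\nu_2})^2\le(e^2/2)e^{-U}$, and the fourth does not exceed the third. Therefore
\begin{equation}
-\ln W(\nu_1,\nu_2)\ge U(\nu_1,\nu_2)-\ln(e+e^2)>U(\nu_1,\nu_2)-2.32,
\label{WU}
\end{equation}
which is the first part of (III).

For the second part put $\Delta=g(N)-2h(\mu)$. Then \eqref{low} implies
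\begin{equation}
S_1\ge2h(\mu)-\epsilon-3\epsilon^{-1}e^{-\epsilon\Delta}.
\end{equation}
When $sN\to\infty$ and $s^2N\to0$, \eqref{sand} shows that $\Delta=-\ln(es^2N)+o(1)\to\infty$. The choice $\epsilon=\Delta^{-1/2}$ makes both corrections vanish, and \eqref{main} and \eqref{sand} give \eqref{weak}. The Gaussian optimum is the left side of \eqref{sq}, which equals $\ln(2esN)+o(1)$ in this limit. This proves (III). There is no conflict with Ref.~\cite{gh}, where $\theta\to0$ at fixed $N$ and hence $sN\to0$.

For \eqref{one}, four real parameters suffice. Take
\begin{equation}
z_n=e^{i(un+vn^2)},\qquad w_k=e^{i(u'k+v'k^2)},
\label{kerr}
\end{equation}
with $u,v,u',v'$ independent and uniform on $[0,2\pi)$. The equations $n_1+n_2=n_3+n_4$ and $n_1^2+n_2^2=n_3^2+n_4^2$ force $\{n_1,n_2\}=\{n_3,n_4\}$. So the moments $\E\,z_{n_1}z_{n_2}z_{n_3}^*z_{n_4}^*$ equal those of independent phases, and the same holds for $w$. Only these moments enter $\E\Tr\rho_3^2$, so some choice in \eqref{kerr} achieves \eqref{one}. Such inputs result from passing $\sum_n\sqrt{p_n}\ket n$ through a Kerr medium and a phase shifter. Kerr evolution of a coherent state, with vacuum at the other port, was used to generate entanglement in Ref.~\cite{enk}.

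At fixed $\theta$ and large $N$, the right side of \eqref{one} is $g(N)-1+o(1)$. Thus even a single pulse replaces the unbounded loss in \eqref{sq} by at most one nat.

As an example, take a 99/1 beam splitter and $N=37$, so that $es^2N>1$. Gaussian trains of any length give less than $3.07$ nats per pulse by (II). A single pulse \eqref{kerr} can give more than $3.11$ by \eqref{one}. Long trains \eqref{state} reach $g(37)\approx4.62$, for which Gaussian light would need more than five times the energy.

\section{The complete and orthonormal representation}

Let $m=1$. Divide the photon numbers into the blocks $I_d=\{d-1,\dots,2d-2\}$, $d=1,2,4,\dots$. For any phases $z$, the states
\begin{equation}
\ket{d,l;z}=\frac1{\sqrt d}\sum_{n\in I_d}z_ne^{2\pi iln/d}\ket n,\qquad l=0,\dots,d-1,
\end{equation}
form an orthonormal basis of the block, and each has $\nu=3d-2$. For each pair $\mathbf d=(d_1,d_2)$ choose phases $z,w$, which may depend on $\mathbf d$ and $\theta$, and set
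\begin{equation}
\ket{\mathbf d,\mathbf l;\theta}=B\ket{d_1,l_1;z}\ket{d_2,l_2;w}.
\end{equation}
The products of blocks are mutually orthogonal and span Fock space, and $B$ is unitary. Hence
\begin{equation}
\sum_{\mathbf d,\mathbf l}\ket{\mathbf d,\mathbf l;\theta}\bra{\mathbf d,\mathbf l;\theta}=1,\qquad
\langle\mathbf d',\mathbf l';\theta\,\vert\,\mathbf d,\mathbf l;\theta\rangle=\delta_{\mathbf d\mathbf d'}\delta_{\mathbf l\mathbf l'} .
\end{equation}
We show that the phases can be chosen so that every member has
\begin{equation}
S\ge U(\nu_1,\nu_2)-17,\qquad\nu_i=3d_i-2 .
\label{basis}
\end{equation}
In view of \eqref{up}, this is statement (IV). The constant is not optimized. By \eqref{sq}, the Gaussian states \eqref{fy} obey no such bound uniformly in $\theta$ and $N$.

The argument is symmetric in the two inputs, so let $d_1\le d_2$, and write $W=W(\nu_1,\nu_2)$. Let $\sigma_i$ be the uniform mixture on $I_{d_i}$, and let $\tau_i$ be the thermal state with $N_i=3(d_i-1)/2$. On the block we have $n\le4N_i/3$, so the thermal probabilities are at least $e^{-4/3}/(N_i+1)>1/(6d_i)$. Thus $\sigma_i\le6\tau_i$.

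For vectors that need not be normalized, define
\begin{align}
F(\psi,\phi)&=(\Tr\rho_3^2)^{1/4}&&\text{for the input }\ket\psi\ket\phi,\\
Q(\psi)&=(\Tr\rho_3^2+\Tr\rho_4^2)^{1/4}&&\text{for the input }\ket\psi\bra\psi\otimes\tau_2 .
\end{align}
The function $F$ is the Schatten 4-norm of the output coefficient matrix. So it is a seminorm in $\phi$, and $F\le\Vert\psi\Vert\Vert\phi\Vert$. After purifying $\tau_2$, the same reasoning shows that $Q$ is a seminorm.

Fix $l_1,l_2$, and take $\psi=\ket{d_1,l_1;z}$ and $\phi=\ket{d_2,l_2;w}$ with random phases. We repeat the two steps that led to \eqref{four}, with $\epsilon=1$. The reduced states that appear are positive linear images of $\sigma_2$ in the first step and of $\sigma_1$ in the second. Since $0\le\rho\le6\rho'$ implies $\Tr\rho^2\le36\Tr\rho'^2$, we obtain
\begin{equation}
\E_wF(\psi,\phi)^4\le36\,Q(\psi)^4,\qquad\E_zQ(\psi)^4\le36\,W .
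\label{means}
\end{equation}

To control all $l_1,l_2$ at once we need Lipschitz constants. Let $\psi$ be any unit vector, with characteristic function $\chi$. Using $|\chi|\le1$ and $\int d^2\zeta\,|\chi(\zeta)|^2/\pi=1$, we find for the input $\ket\psi\bra\psi\otimes\tau_2$
\begin{equation}
\Tr\rho_3^2=\int\frac{d^2\zeta}\pi|\chi(c\zeta)|^2e^{-s^2\nu_2|\zeta|^2}\le\min\Big\{\frac1{c^2},\frac1{s^2\nu_2}\Big\}\le\frac{2\nu_1}{c^2\nu_1+s^2\nu_2}.
\end{equation}
The same holds for $\rho_4$ with $c$ and $s$ exchanged. Hence $Q(\psi)^4\le2\nu_1W\le6d_1W$.

Changing the phase angles by a vector of Euclidean length $r$ moves $\ket{d,l;z}$ by at most $r/\sqrt d$. So $Q$ has Lipschitz constant at most $(6W/d_1)^{1/4}$ in the angles of $z$. In the angles of $w$, $F$ has Lipschitz constant at most $d_2^{-1/2}\le(6W/d_2)^{1/4}$, where we used $W\ge2/\nu_2$.

An $\ell$-Lipschitz function of independent standard normal variables exceeds its mean by $u$ with probability at most $e^{-u^2/2\ell^2}$ \cite{ledoux}. A uniform angle is $2\pi$ times the distribution function of such a variable, and this map is $\sqrt{2\pi}$-Lipschitz. For uniform angles the bound is therefore $e^{-u^2/4\pi\ell^2}$. With $u=7W^{1/4}$ and $\ell=(6W/d)^{1/4}$ it is
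\begin{equation}
\exp\Big(-\frac{49\sqrt d}{4\pi\sqrt6}\Big)<e^{-3\sqrt d/2}<\frac1{d^2},
\label{tail}
\end{equation}
because $2\ln d\le(4/e)\sqrt d$.

By \eqref{means}, \eqref{tail} and a union bound over $l_1$, some $z$ gives $Q\le(\sqrt6+7)W^{1/4}$ for all $l_1$. Fix this $z$. There are at most $d_2^2$ pairs $(l_1,l_2)$, so a second union bound gives a $w$ with
\begin{equation}
F\le\big[\sqrt6(\sqrt6+7)+7\big]W^{1/4}<31\,W^{1/4}
\end{equation}
for all of them. Then $S\ge-4\ln F\ge-\ln W-4\ln31$, and \eqref{WU} yields \eqref{basis}.

To conclude, the entanglement that squeezed light loses at an asymmetric beam splitter can be recovered with non-Gaussian inputs of the same energy. For long trains the states $\ket{z,w;\theta}$ recover all of it down to the reflectivity $1/(eN)$, and the bound \eqref{up} shows that this threshold is asymptotically sharp. For one pulse they are optimal up to 2.32 nats, and asymptotically optimal in the range \eqref{weak}. Their block version gives a normalizable, nearly optimal counterpart of the representation $\ket{\eta,\theta}$. We have not found the exact value of $C$ below the threshold or of $S_1$ at fixed $\theta$. Our phases are shown to exist by averaging, and an efficient preparation of the long trains remains to be found.

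\begin{thebibliography}{99}
\bibitem{epr} A. Einstein, B. Podolsky and N. Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{fk} H.-Y. Fan and J. R. Klauder, Phys. Rev. A \textbf{49}, 704 (1994).
\bibitem{fy} H.-Y. Fan and Y.-L. Yang, arXiv:quant-ph/0511122.
\bibitem{ma} X. Ma, S. Zhang and G. Ren, arXiv:0911.5321; X. Ma, S.-X. Zhang and C.-F. Dong, arXiv:0909.5217.
\bibitem{kim} M. S. Kim, W. Son, V. Bu\v zek and P. L. Knight, Phys. Rev. A \textbf{65}, 032323 (2002); X.-B. Wang, arXiv:quant-ph/0204082.
\bibitem{wep} M. M. Wolf, J. Eisert and M. B. Plenio, Phys. Rev. Lett. \textbf{90}, 047904 (2003).
\bibitem{lg} N. Lupu-Gladstein, A. Hertz, K. Heshami and A. Z. Goldberg, arXiv:2411.03423.
\bibitem{gh} A. Z. Goldberg and K. Heshami, arXiv:2106.03862.
\bibitem{hcd} A. Hertz, N. J. Cerf and S. De Bi\`evre, arXiv:2004.11782.
\bibitem{lami} L. Lami, M. B. Plenio, V. Giovannetti and A. S. Holevo, Phys. Rev. Lett. \textbf{125}, 110504 (2020).
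\bibitem{wj} Z. Wang and L. Jiang, arXiv:2401.16781.
\bibitem{epni} OpenAI, \emph{The entropy photon-number inequality}, preprint (2026), github.com/openai/math.
\bibitem{ad} G. Adesso, arXiv:2608.01909.
\bibitem{hsh} A. S. Holevo, M. Sohma and O. Hirota, Phys. Rev. A \textbf{59}, 1820 (1999).
\bibitem{wehrl} A. Wehrl, Rev. Mod. Phys. \textbf{50}, 221 (1978).
\bibitem{how} M. Horodecki, J. Oppenheim and A. Winter, Commun. Math. Phys. \textbf{269}, 107 (2007).
\bibitem{cw} P. Colomer and A. Winter, arXiv:2304.12114.
\bibitem{rtn} P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter and Z. Yang, JHEP \textbf{11}, 009 (2016).
\bibitem{lp} F. Lust-Piquard, C. R. Acad. Sci. Paris \textbf{303}, 289 (1986); U. Haagerup and M. Musat, arXiv:math/0611160.
\bibitem{tropp} J. A. Tropp, Appl. Comput. Harmon. Anal. \textbf{44}, 700 (2018).
\bibitem{bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, 1997), Chap. V.
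\bibitem{lieb} E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA \textbf{49}, 910 (1963); E. H. Lieb, Adv. Math. \textbf{11}, 267 (1973).
\bibitem{enk} S. J. van Enk, Phys. Rev. Lett. \textbf{91}, 017902 (2003).
\bibitem{ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, 2001).
\end{thebibliography}

\end{document}
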